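\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Abs}[1]{{\left|{#1}\right|}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ft}[1]{\widehat{#1}}

\begin{document}

\title{Counting orthogonal exponentials for the disk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Lambda\subseteq\RR^2$ be the set of frequencies of a family of exponentials which
are mutually orthogonal on the unit disk. Iosevich and Kolountzakis proved that
$\Abs{\Lambda}=O(t)$, where $t$ is the least distance in $\Lambda$, and that a disk of
radius $R$ contains $O(R^{2/3})$ points of $\Lambda$. We give a short proof of both
bounds, the second with exponent $1/2$. The set $\Lambda$ is covered by one disk of radius
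$4t^2$ and $O(t)$ strips of width $1$, and a single exponential sum, used in the manner of
Konyagin, counts the points in each of these pieces.
\end{abstract}

\maketitle

\noindent{\bf AMS Primary Classification:} 42B99

\section{Introduction}

\subsection{Orthogonal exponentials and spectral sets}
Let $\Omega\subseteq\RR^d$ be a bounded set of positive measure, with indicator function
$\chi_\Omega$. We call $\Lambda\subseteq\RR^d$ {\em orthogonal for} $\Omega$ if the
functions $e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$, are pairwise orthogonal in
$L^2(\Omega)$, that is, if
\begin{equation}\label{orth}
\ft{\chi_\Omega}(\lambda-\mu)=0\quad\text{for all distinct }\lambda,\mu\in\Lambda.
\end{equation}
When some such system is also complete, $\Omega$ is called {\em spectral}. Fuglede
\cite{fuglede74} conjectured that the spectral sets are exactly the sets which tile space
by translations. This fails in general, as Tao \cite{tao} first showed, but it holds for
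convex bodies \cite{lev-matolcsi}.

\subsection{The case of the disk}
The unit disk $D\subseteq\RR^2$ is very far from being spectral: every set which is
orthogonal for $D$ is finite \cite{fuglede01,iosevich-rudnev}. No absolute bound for the
size of such a set $\Lambda$ is known. Iosevich and Jaming \cite{iosevich-jaming} showed
that $\Abs{\Lambda\cap[-R,R]^2}=O(R)$. Iosevich and Kolountzakis \cite[Theorem 1]{IK} then
proved that, with absolute constants,
\begin{equation}\label{IK-bounds}
\Abs{\Lambda}\le C_1\inf_{\substack{\lambda,\mu\in\Lambda\\ \lambda\ne\mu}}\Abs{\lambda-\mu}
\qquad\text{and}\qquad
\Abs{\Lambda\cap[-R,R]^2}\le C_2R^{2/3}\quad(R\ge1).
\end{equation}
Zakharov \cite{zakharov} lowered the exponent $2/3$ to $3/5+\epsilon$, using the first
bound in \eqref{IK-bounds} and a discretized slicing theorem. Recently Binyamini, Kiro,
Kozma and Pila \cite{BKKP} lowered it to any $\epsilon>0$, with an ineffective constant, by
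o-minimal point counting and functional transcendence. For the first bound we know of no
argument other than that of \cite{IK}.

Our purpose is to give a simpler proof of \eqref{IK-bounds}. It comes out in the following
form, which contains both inequalities.

\begin{theorem}\label{th:main}
There are absolute constants $C_1,C_2$ with the following property. If
$\Lambda\subseteq\RR^2$ is orthogonal for the unit disk and two of its points are at
distance $t>0$, then $\Abs{\Lambda}\le C_1t$. Moreover, every $\Lambda$ which is orthogonal
for the unit disk satisfies $\Abs{\Lambda\cap[-R,R]^2}\le C_2R^{1/2}$ for $R\ge1$.
\end{theorem}

In \cite{IK} the local bound is deduced from the global one. We go the other way. The bound
$O(R^{1/2})$ takes a few lines, and it lets us discard a disk of radius about $t^2$ around
the two given points. Outside this disk the ellipses with those points as foci are circles
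up to a bounded error, and little geometry is left to do. We need no lower bound for the
angles of triangles, no strips whose width depends on $t$, no perturbation estimates for
hyperbolas and no exceptional regions near the axes.

The ingredients have the following sources. The positivity argument in Lemma
\ref{lm:count} is due to Konyagin \cite{konyagin} (see also \cite{goenka-moore}). He used
it to show that a set in a disk of radius $R$ whose distances stay at least $\delta$ away
from the integers has $O_\delta(R^{1/2})$ points. Lemma \ref{lm:count}(a) is in essence an
easy case of his theorem, in which one frequency suffices; its relevance to orthogonal
exponentials seems to have gone unnoticed. Bounds for strips like Lemma \ref{lm:count}(b)
are obtained by other means in \cite{IK,goenka-moore}. Sorting points by the difference of
their distances from two fixed points goes back to Erd\H{o}s \cite{erdos} (see also
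\cite{solymosi}). From \cite{IK} we keep the division into near and far points, the use of
the correction term in \eqref{zeros} below, and the lines of Lemma \ref{lm:cover}, which
appear there as asymptotes of hyperbolas.

The proof, given in the next section, relies on none of these results. It uses only textbook
formulas for Bessel functions.

\section{Proof of the theorem}

Throughout, $\Lambda$ is orthogonal for $D$ and all implied constants are absolute. We have
$\ft{\chi_D}(\xi)=J_1(2\pi\Abs{\xi})/\Abs{\xi}$, so by \eqref{orth} the distance between
two distinct points of $\Lambda$ is one of the positive zeros $r_1<r_2<\cdots$ of
$J_1(2\pi r)$. In particular it is at least $r_1=0.609\ldots>1/2$. McMahon's expansion
\cite[9.5.12]{AS} states that $2\pi r_n=\beta-\frac{3}{8\beta}+O(\beta^{-3})$, where
$\beta=(n+\frac14)\pi$. Equivalently,
\begin{equation}\label{zeros}
r_n=\frac n2+\frac18-\frac{K}{r_n}+O(r_n^{-3}),\qquad K=\frac{3}{32\pi^2}.
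\end{equation}
We also recall \cite[9.1.18, 9.2.1]{AS} that
\begin{equation}\label{J0}
J_0(z)=\frac1{2\pi}\int_0^{2\pi}\cos(z\cos\theta)\,d\theta
=\sqrt{\frac{2}{\pi z}}\left(\cos\left(z-\frac\pi4\right)+o(1)\right)
\qquad(z\to+\infty).
\end{equation}

\begin{lemma}\label{lm:count}
{\rm(a)} A disk of radius $R\ge1$ contains $O(R^{1/2})$ points of $\Lambda$.

{\rm(b)} A strip of width $1$ contains $O(1)$ points of $\Lambda$.
\end{lemma}

\begin{proof}
Let $F$ be a finite set of $N\ge1$ points of $\Lambda$ in the disk or the strip. For a
probability measure $\nu$ on the unit circle put
$f(x)=\int\cos(8\pi x\cdot\omega)\,d\nu(\omega)$, so that $f\le1$. We will choose $\nu$, a
number $\delta>0$ and an absolute constant $B$ such that
\begin{equation}\label{negative}
f(\lambda-\mu)\le-\delta\quad\text{whenever $\lambda,\mu\in F$ and $\Abs{\lambda-\mu}>B$}.
\end{equation}
Since $\Lambda$ is $\frac12$-separated, at most $M=(4B+1)^2$ of its points lie within
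distance $B$ of any given point. So \eqref{negative} gives
$$
0\le\int\Big|\sum_{\lambda\in F}e^{8\pi i\lambda\cdot\omega}\Big|^2d\nu(\omega)
=\sum_{\lambda,\mu\in F}f(\lambda-\mu)\le N\big(M-\delta(N-M)\big),
$$
that is, $N\le M(1+1/\delta)$. To arrange \eqref{negative}, write $\Abs{\lambda-\mu}=r_n$
and note that, by \eqref{zeros}, $8\pi r_n=4\pi n+\pi+o(1)$ as $n\to\infty$.

(a) Let $\nu$ be the uniform measure. By \eqref{J0},
$$
f(\lambda-\mu)=J_0(8\pi r_n)=\frac{\cos(3\pi/4)+o(1)}{2\pi\sqrt{r_n}},
$$
which is at most $-1/(10\sqrt{r_n})$ for large $n$. As $r_n\le2R$, we may take
$\delta=1/(10\sqrt{2R})$.

(b) Let $\nu$ be the point mass at a unit vector $\omega$ parallel to the strip. Then
$r_n^2-1\le\Abs{(\lambda-\mu)\cdot\omega}^2\le r_n^2$, so
$\Abs{(\lambda-\mu)\cdot\omega}=r_n+O(1/r_n)$. Hence $f(\lambda-\mu)=-1+o(1)$ and we may
take $\delta=1/2$.
\end{proof}

\begin{lemma}\label{lm:cover}
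If two points of $\Lambda$ are at distance $t>0$, then $\Lambda$ is covered by a disk of
radius $4t^2$ and $O(t)$ strips of width $1$.
\end{lemma}

\begin{proof}
Choose coordinates in which the two points are $\pm V=(\pm t/2,0)$, and recall that
$t>1/2$. Consider the unit vectors $(\cos\phi,\sin\phi)$ with $2t\cos\phi\in\ZZ$ or
$\cos\phi=\pm1$. They span $O(t)$ lines through the origin. It is enough to show that every
$\lambda\in\Lambda$ with $\Abs{\lambda}\ge4t^2$ is within distance $O(1)$ of one of these
lines.

The ellipse through $\lambda$ with foci $\pm V$ has major semiaxis
$s\ge\Abs{\lambda}\ge4t^2>t$, and for some angle $\theta$ we have
\begin{equation}\label{ellipse}
\lambda=\Big(s\cos\theta,\ \sqrt{s^2-t^2/4}\,\sin\theta\Big)=s(\cos\theta,\sin\theta)+O(1),
\end{equation}
the error being at most $t^2/(4s)$. Expanding the squares shows that
$\Abs{\lambda\pm V}=s\pm\frac t2\cos\theta$. These two distances are zeros $r_m$ and $r_n$,
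both at least $s/2$ and at most $t$ apart, so \eqref{zeros} gives
$$
t\cos\theta=r_m-r_n=\frac{m-n}{2}+K\,\frac{r_m-r_n}{r_mr_n}+O(s^{-3})
=\frac{m-n}{2}+O(ts^{-2}).
$$
Choose $\phi$ so that $\cos\phi$ is the point of $[-1,1]$ nearest to $(m-n)/(2t)$ and
$\sin\phi\sin\theta\ge0$. Then $(\cos\phi,\sin\phi)$ is one of our unit vectors,
$\cos\theta-\cos\phi=O(s^{-2})$, and
$$
(\sin\theta-\sin\phi)^2\le\Abs{\sin^2\theta-\sin^2\phi}=\Abs{\cos^2\theta-\cos^2\phi}
=O(s^{-2}).
$$
Thus $(\cos\theta,\sin\theta)=(\cos\phi,\sin\phi)+O(1/s)$, and \eqref{ellipse} becomes
$\lambda=s(\cos\phi,\sin\phi)+O(1)$, as required.
\end{proof}

By Lemma \ref{lm:count}, the disk in Lemma \ref{lm:cover} contains $O(t)$ points of
$\Lambda$ and each of the $O(t)$ strips contains $O(1)$ points. Hence $\Abs{\Lambda}=O(t)$,
which is the first assertion of Theorem \ref{th:main}. The second is Lemma
\ref{lm:count}(a) for a disk of radius $2R$ containing $[-R,R]^2$. \qed

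\end{document}
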